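\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Li}{\mathcal L}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Absence and stability of superselection sectors in 2D systems: all quasi-local automorphisms and sharp decay thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naaijkens and Ogata proved that a pure state of a 2D spin system has no non-trivial superselection sectors if a quasi-factorizable automorphism makes it split for a cone. Factorizability restricts the decay of the generating interaction. We determine what happens without it.

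We show that no quasi-local automorphism creates a non-trivial sector from a product state, whatever its $F$-function. The resulting state also satisfies the approximate split property and approximate Haag duality. For states that are only split for a cone, sectors are always absent if and only if $\sum_x|x|^2F(|x|)<\infty$. The same condition characterizes factorizability and stability of the approximate split property. For decay $r^{-p}$ the two thresholds are $p>2$ and $p>4$, and each statement fails at its endpoint.

Finally, for every gapped ground state of a finite range interaction, the sectors and the approximate split property are stable under few-body power-law dynamics for all $p>2$. The main tool is a mean-field factorization which holds on a given state even where it fails on the algebra.
\end{abstract}

\section{Introduction}
A pure state of a quantum spin system is \emph{split} for a region $\Lambda$ if the observables in $\Lambda$ generate a Type I factor in its GNS representation. The Hilbert space is then a tensor product of one space for $\Lambda$ and one for its complement. In two dimensions this is incompatible with anyons. Naaijkens and Ogata~\cite{NO} showed that a state which is split for a cone has only trivial superselection sectors, and that this remains true after applying an automorphism of the following kind. We write $\Lambda_1\Subset\Lambda_2$ for an inclusion of cones with an angular margin on both sides.

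\begin{definition}[\cite{NO}]\label{def:qf}
An automorphism $\alpha$ of the quasi-local algebra $\A$ is \emph{quasi-factorizable} for $\Lambda_-\Subset\Lambda\Subset\Lambda_+$ if
\[
\alpha=\Ad(u)\circ\Xi\circ(\alpha_\Lambda\otimes\alpha_{\Lambda^c}),
\]
where $u\in\A$ is unitary and $\Xi,\alpha_\Lambda,\alpha_{\Lambda^c}$ are automorphisms of the algebras of $\Lambda_+\setminus\Lambda_-$, $\Lambda$ and $\Lambda^c$. If no inclusion is named, this is required for all of them.
\end{definition}

The natural class of transformations is that of the \emph{quasi-local} automorphisms, which are generated by interactions dominated by some $F$-function~\cite{NSY}. It includes all power laws $F(r)=(1+r)^{-p}$ with $p>2$, for example dipolar interactions. The hypotheses of the factorization theorem~\cite[Thm.~3.1]{NO} force $p>10$, and they are verified there for cones when the range is finite.

Later work has kept such restrictions. Ogata~\cite{Oga} proved invariance of approximate Haag duality and of the braided category under automorphisms that are assumed to factorize. Bachmann, Getz, Naaijkens and Wray~\cite{BGNW} extended the absence of sectors to invertible states, using interactions that decay faster than any power. Slow decay has been treated for other questions. Moon~\cite{Moon} proved stability of the split property of chains under power-law dynamics, and free fermion phases have been studied for all summable power laws~\cite{GGC}. In finite volume there are lower bounds on the time needed to create locally indistinguishable states~\cite{Kuw,Tran20}.

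We ask whether ``quasi-factorizable'' can be replaced by ``quasi-local'' in the theorem of Naaijkens and Ogata. The answer depends on the initial state.

For a product state over the sites it is yes, with no further hypothesis (Theorem~\ref{thm:main}). Thus anyons imply long-range entanglement with respect to \emph{all} quasi-local automorphisms. Among power laws this range is maximal, since pair interactions of size $r^{-2}$ can create sectors from a product state (Proposition~\ref{prop:two}).

For a state that is only split for a cone, the answer is yes precisely under the condition
\begin{equation}\label{eq:moment}
\sum_{x\in\mathbb Z^2}|x|^2F(|x|)<\infty,
\end{equation}
which for power laws means $p>4$ (Theorem~\ref{thm:sharp}). Whenever \eqref{eq:moment} fails, an Ising interaction dominated by $F$ turns such a state into one that carries the anyons of the toric code.

These counterexamples start from states with large fluctuations, which a spectral gap excludes. If $\omega$ is a gapped ground state, topologically ordered or not, and $\tau$ is generated by a few-body interaction with $p>2$, then $\omega\circ\tau=\omega\circ\alpha$ for a quasi-factorizable $\alpha$. Hence $\omega$ and $\omega\circ\tau$ have the same sectors (Theorem~\ref{thm:inv}).

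The mechanism behind the two thresholds is as follows. The couplings between two cones separated by an angle are summable only under \eqref{eq:moment}, but they are \emph{square} summable for every $F$-function. In a weakly correlated state, the effect of these couplings is governed by the sum of squares once their mean field has been subtracted.

Section~\ref{sec:prelim} contains the setting and the locality estimates. In Section~\ref{sec:fact} we prove three factorization theorems: on the algebra, on product states and on gapped ground states. They are applied to sectors in Section~\ref{sec:lre}, which also contains the counterexamples, and to the approximate split property in Section~\ref{sec:split}.

\section{Preliminaries}\label{sec:prelim}
Let $\Gamma=\mathbb Z^2$, with Euclidean norm and closed balls $b_x(r)$. Each site carries a matrix algebra $\A_x$ of uniformly bounded dimension. We write $\A_X$ for the $C^*$-algebra of $X\subset\Gamma$ and put $\A=\A_\Gamma$. Automorphisms of $\A_X$ are extended by the identity. For a state $\varphi$ we set $\|A\|_\varphi=\varphi(A^*A)^{1/2}$, and we denote by $E_X^\varphi=\varphi|_{\A_X}\otimes\id$ the conditional expectation onto $\A_{X^c}$. The constant $C$ may change from line to line.

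If two pure states $\varphi,\omega$ have equivalent GNS representations, then $\varphi=\omega\circ\Ad(u)$ for a unitary $u\in\A$, by Kadison transitivity. This applies in particular when $\|\varphi-\omega\|<2$.

A \emph{cone} is the set of sites in an open planar sector with any apex and opening angle in $(0,2\pi)$. The cone $\Lambda_\varepsilon$ has the same apex as $\Lambda$ and is wider by a small angle $\varepsilon$ on each side. By $\Lambda_1\Subset\Lambda_2$ we mean that $\Lambda_1\subset\Lambda_2$ and that the closed arc of directions of $\Lambda_1$ lies in the open arc of $\Lambda_2$.

Let $\Lambda_-\Subset\Lambda_1\subset\Lambda_2\Subset\Lambda_+$ and $W=\Lambda_+\setminus\Lambda_-$. The interior directions of $\Lambda_1$, $\Lambda_2^c$ and $W$ form an open cover of the circle. So there is $c\in(0,1)$ such that, for all but finitely many $x$,
\begin{equation}\label{eq:geom}
b_x(c|x|)\ \text{ is contained in }\Lambda_1,\text{ in }\Lambda_2^c,\text{ or in }W.
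\end{equation}

\subsection{Split property}
For a pure state $\omega$ with GNS representation $\pi_\omega$, put $\R(X)=\pi_\omega(\A_X)''$. These algebras are factors.

\begin{definition}
The state $\omega$ is \emph{split} for $\Lambda_1\subset\Lambda_2$ if some Type I factor lies between $\R(\Lambda_1)$ and $\R(\Lambda_2)$. It is split for $\Lambda$ if $\R(\Lambda)$ is of Type I. It has the \emph{approximate split property} if it is split for every inclusion $\Lambda\subset\Lambda_\varepsilon$ of cones. It satisfies \emph{approximate Haag duality} if $\R(\Lambda^c)'\subset\R(\Lambda_\varepsilon)$ for every such inclusion.
\end{definition}

The last condition is equivalent to the original one of~\cite{Oga}, by~\cite[Thm.~2.5]{AHD}. If $\omega$ is split for $\Lambda$, then $\pi_\omega$ is a tensor product of irreducible representations of $\A_\Lambda$ and $\A_{\Lambda^c}$, because $\R(\Lambda)$ and $\R(\Lambda^c)$ generate all bounded operators.

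\subsection{Sector theory}
A representation $\pi$ is a \emph{sector} of $\omega$ if, for every cone $\Lambda$, the restrictions of $\pi$ and $\pi_\omega$ to $\A_{\Lambda^c}$ are quasi-equivalent. The sector theory is \emph{trivial} if every sector is quasi-equivalent to $\pi_\omega$. The sectors in our counterexamples will satisfy the criterion even with unitary equivalence.

The next proposition is essentially~\cite[Thms.~4.5 and 4.7]{NO}. We record that a single inclusion suffices in part (i).

\begin{prop}\label{prop:NO}
Let $\omega$ be a pure state.

(i) Suppose that $\alpha$ is quasi-factorizable for $\Lambda_-\Subset\Lambda\Subset\Lambda_+$ and that $\omega\circ\alpha$ is split for $\Lambda$. Then $\omega$ has trivial sector theory, it is split for $\Lambda_-\subset\Lambda_+$, and $\R(\Lambda_-^c)'\subset\R(\Lambda_+)$.

(ii) If $\alpha$ is quasi-factorizable and $\pi$ is a sector of $\omega$, then $\pi\circ\alpha$ is a sector of $\omega\circ\alpha$.
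\end{prop}

\begin{proof}
(i) The state $\omega\circ\Xi$ is split for $\Lambda$, so $\pi_\omega\circ\Xi\cong\pi_1\otimes\pi_2$ with irreducible factors. We have
\[
\A_{\Lambda_-}\subset\Xi(\A_\Lambda)\subset\A_{\Lambda_+},\qquad \Xi(\A_{\Lambda^c})\subset\A_{\Lambda_-^c}.
\]
Thus the Type I factor $\pi_\omega(\Xi(\A_\Lambda))''=\pi_\omega(\Xi(\A_{\Lambda^c}))'$ lies between $\R(\Lambda_-^c)'\supset\R(\Lambda_-)$ and $\R(\Lambda_+)$.

Let $\pi$ be a sector. Both $\Lambda_+$ and $\Lambda_-^c$ lie in complements of cones. Hence $\pi\circ\Xi$ is a multiple of $\pi_1$ on $\A_\Lambda$, so it has the form $\pi_1\otimes\pi_2'$, and $\pi_2'$ is a multiple of $\pi_2$.

(ii) This follows from $\alpha(\A_{\Lambda^c})\subset u\A_{\Lambda_-^c}u^*$.
\end{proof}

\subsection{Quasi-local maps}
A \emph{kernel} is a symmetric function $K:\Gamma^2\to(0,\infty)$ with
\[
\inf_xK(x,x)>0,\qquad\sup_x\sum_yK(x,y)<\infty,\qquad\sum_zK(x,z)K(z,y)\le CK(x,y).
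\]
It acts on bounded functions on $\Gamma$ as a matrix. An \emph{$F$-function} is a non-increasing $F:[0,\infty)\to(0,\infty)$ for which $F(|x-y|)$ is a kernel, also denoted by $F$.

An interaction consists of self-adjoint terms $\Phi(Z;t)\in\A_Z$, for finite $Z$, which are measurable in $t\in[0,1]$. We write $\Phi\in\B_K$ if
\[
\sum_{Z\ni x,y}\|\Phi(Z;t)\|\le CK(x,y)\quad\text{for all }x,y,t.
\]
We call $\Phi$ \emph{few-body} if $|Z|$ is bounded on its non-zero terms.

In finite volume, let $H(t)$ be the sum of the terms, let $\dot U=-iHU$ with $U(0)=1$, and put $\tau_t^\Phi=\Ad(U(t)^*)$. These maps converge strongly as the volume grows (see~\cite{NSY}, or the proof below). We use the same symbol for the limit and set $\tau^\Phi=\tau^\Phi_1$. Its inverse is generated by $-\Phi(Z;1-t)$. An automorphism is \emph{quasi-local} if it equals $\tau^\Phi$ with $\Phi\in\B_F$ for some $F$-function $F$.

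We measure the dependence of $A$ on a site by
\[
\delta_x(A)=\sup\{\|[A,B]\|:B\in\A_x,\ \|B\|\le1\},
\]
and write $\delta(A)$ for the function $x\mapsto\delta_x(A)$. Let $\Pi_x$ be the average over conjugations by unitaries of $\A_x$. Then $\|A-\Pi_xA\|\le\delta_x(A)$, and telescoping $A-\prod_{z\in Z}\Pi_zA$ gives
\begin{equation}\label{eq:comm}
\|[B,A]\|\le2\|B\|\sum_{z\in Z}\delta_z(A),\qquad B\in\A_Z.
\end{equation}
So $\Li_t^\Phi(A)=i\sum_Z[\Phi(Z;t),A]$ converges absolutely when $\delta(A)\in\ell^1$.

We use Gr\"onwall's lemma in the following form, obtained by iteration. For uniformly bounded non-negative functions $f_0,f(t)$ on $\Gamma$ and a fixed $s\in[0,1]$,
\begin{equation}\label{eq:gron}
f(t)\le f_0+C\Big|\int_s^tKf(t')\,dt'\Big|\ \text{ for all }t
\quad\Longrightarrow\quad f(t)\le e^{CK}f_0\le C'Kf_0 .
\end{equation}
The next lemma is a form of the Lieb--Robinson bound and of Duhamel's formula.

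\begin{lemma}\label{lem:LR}
Let $\Phi,\Psi\in\B_K$. The following hold in finite and infinite volume, with uniform constants.

(i) $\delta\big((\tau_t^\Phi)^{\pm1}(A)\big)\le CK\delta(A)$. If all terms of $\Phi$ lie in $\A_V$, the bound improves to $CK(1_V\delta(A))$ on $V$, and $\delta(A)$ is unchanged outside $V$.

(ii) If $\delta(A)\in\ell^1$, then
\[
\tau_t^\Phi(\tau_t^\Psi)^{-1}(A)-A=\int_0^t\tau_s^\Phi\,\Li_s^{\Phi-\Psi}\,(\tau_s^\Psi)^{-1}(A)\,ds .
\]
\end{lemma}

\begin{proof}
In finite volume let $\dot A=-i[H,A]$, and let $B\in\A_y$ have norm at most one. Then
\[
\tfrac d{dt}[B,A]=-i[H,[B,A]]-i[[B,H],A].
\]
The first term generates an isometric flow. By \eqref{eq:comm} the second has norm at most $C(K\delta(A))(y)$. Only sites of $V$ contribute to this bound if the terms lie in $\A_V$. Now \eqref{eq:gron}, used in either direction of time, gives (i). Formula (ii) follows by differentiation.

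Comparing two volumes by (ii), and dominating the integrand by (i), we see that $(\tau_t^\Phi)^{\pm1}$ converge on local observables. Both statements pass to the limit by dominated convergence.
\end{proof}

\section{Factorization of quasi-local automorphisms}\label{sec:fact}

\subsection{Factorization on the algebra}
As in~\cite[Thm.~3.1]{NO}, we compare the dynamics with a decoupled one. We then make the same comparison inside $W$ and show that the two generators differ by an element of $\A$. Avoiding an expansion of evolved terms in balls is what leads to the optimal condition.

\begin{theorem}\label{thm:alg}
Let $\Phi\in\B_K$, where
\begin{equation}\label{eq:far}
\sum_{|x-y|\ge c|x|}K(x,y)<\infty\quad\text{for every }c>0.
\end{equation}
Let $\Lambda_-\Subset\Lambda_1\subset\Lambda_2\Subset\Lambda_+$ and $W=\Lambda_+\setminus\Lambda_-$. Then
\[
\tau^\Phi=\Ad(u)\circ\Xi\circ\beta,
\]
where $u\in\A$ is unitary, $\Xi$ is an automorphism of $\A_W$, and $\beta$ is a tensor product of automorphisms for the parts $\Lambda_1$, $\Lambda_2\setminus\Lambda_1$ and $\Lambda_2^c$. In particular $\tau^\Phi$ is quasi-factorizable. For $K=F$, condition \eqref{eq:far} follows from \eqref{eq:moment}.
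\end{theorem}

\begin{proof}
The last claim follows by summing over $x$ at fixed $x-y$. Call $Z$ \emph{crossing} if it meets two of the parts. Let $\Phi^0$ consist of the non-crossing terms, and let a subscript $W$ denote restriction to $Z\subset W$. Put
\[
\beta=\tau^{\Phi^0},\qquad\Xi=\tau^{\Phi_W}(\tau^{\Phi_W^0})^{-1}.
\]

\emph{Step 1.} Let $A\in\A_Z$ with $Z\subset W$. Apply Lemma~\ref{lem:LR}(ii) to $\tau_t^{\Phi_W}(A)$. Every term of $\Phi-\Phi_W$ involves a site outside $W$, so \eqref{eq:comm} and Lemma~\ref{lem:LR}(i) give
\begin{equation}\label{eq:restr}
\|\tau_t^\Phi(A)-\tau_t^{\Phi_W}(A)\|\le C\|A\|\sum_{x\in Z,\,y\notin W}K(x,y).
\end{equation}
Consider the series
\begin{equation}\label{eq:series}
D(t)=\sum_{Z\text{ crossing}}\big(\tau_t^\Phi(\Phi(Z;t))-\tau_t^{\Phi_W}(\Phi_W(Z;t))\big).
\end{equation}
Let $W_0=\{x:b_x(c|x|)\subset W\}$ with $c$ as in \eqref{eq:geom}. By \eqref{eq:restr}, the terms with $Z\subset W_0$ have total norm at most $C\sum_{x\in W_0,y\notin W}K(x,y)$, which is finite.

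Any other crossing $Z$ contains one of the finitely many exceptional sites of \eqref{eq:geom}, or a pair with $|x-y|>c|x|$. We bound its term by $2\|\Phi(Z;t)\|$ and use \eqref{eq:far}. So \eqref{eq:series} converges absolutely and is bounded in $t$. The same majorants apply to its analogue $D_n(t)$ in the volume $b_0(n)$. Hence $D_n(t)\to D(t)$ in norm for each $t$.

\emph{Step 2.} In the volume $b_0(n)$, let $U,U^0,U_W,U_W^0$ be the propagators of $\Phi,\Phi^0,\Phi_W,\Phi_W^0$. Put $G_n=U^*U^0$, $G_n'=U_W^*U_W^0$ and $v_n=G_n'^*G_n$. Differentiation gives
\[
\dot v_n=i\Ad(G_n'^*)(D_n)\,v_n,\qquad v_n(0)=1.
\]
The maps $\Ad(G_n'(t)^*)$ converge strongly. By Step 1 the generators therefore converge in $L^1([0,1];\A)$, and $v_n(1)$ converges in norm to a unitary $v$. Taking the limit in $\Ad(G_n)=\Ad(G_n')\Ad(v_n)$ yields $\tau^\Phi\beta^{-1}=\Xi\circ\Ad(v)$. Set $u=\Xi(v)$.
\end{proof}

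\subsection{Factorization on product states}
Let $\omega_0=\bigotimes_x\omega_x$ be a pure product state. Let $p_x\in\A_x$ be the rank one projection of $\omega_x$, and put $n_x=1-p_x$.

\begin{theorem}\label{thm:prod}
Let $\tau$ be any quasi-local automorphism and let $\Lambda_-\Subset\Lambda\Subset\Lambda_+$. There is an automorphism $\alpha$, quasi-factorizable for this inclusion, such that $\omega_0\circ\tau\circ\alpha=\omega_0$.
\end{theorem}

We use the same four evolutions as above, but replace the omitted terms by their mean fields. We then show that their composition excites only finitely many sites on average. Estimating the number of excitations by Gr\"onwall's lemma is an idea from the derivation of the Hartree equation~\cite{Pickl}. Here it rests on the following inequality of Efron--Stein type, which is valid in an arbitrary state.

\begin{lemma}\label{lem:fluct}
Let $A=A^*\in\A$, $T\subset\Gamma$ and $\delta_y=\delta_y(A)$. For every state $\varphi$,
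\begin{align}
\|A-E_T^{\omega_0}A\|_\varphi&\le108\Big[\Big(\sum_{y\in T}\delta_y^2\Big)^{1/2}+\sum_{y\in T}\delta_y\|n_y\|_\varphi\Big],\label{eq:fl1}\\
\|E_T^\varphi A-E_T^{\omega_0}A\|&\le4\sum_{y\in T}\delta_y\|n_y\|_\varphi.\label{eq:fl2}
\end{align}
\end{lemma}

\begin{proof}
Enumerate $T$ and abbreviate $E^{\omega_0}$ to $E$. Then $B=A-E_TA$ is the norm convergent sum of the operators $D_y=E_{\{z<y\}}(A-E_yA)$. Since $E_y\Pi_y=\Pi_y$, we have $\|D_y\|\le2\delta_y$. Also $p_yD_yp_y=E_y(D_y)p_y=0$. Therefore
\begin{equation}\label{eq:mart}
B=\sum_{y\in T}(n_yD_y+p_yD_yn_y).
\end{equation}
Applying $E_T^\varphi$ and the Schwarz inequality gives \eqref{eq:fl2}.

For \eqref{eq:fl1} we may take $T$ finite, and discard the sites with $\delta_y=0$. We work in the GNS representation of $\varphi$. For weights $0<w_y\le1$ put
\[
N=\sum_{y\in T}w_yn_y,\qquad\kappa=2\Big(\sum_{y\in T}\delta_y^2/w_y\Big)^{1/2}.
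\]
By \eqref{eq:mart},
\begin{equation}\label{eq:form}
|\langle\xi,B\eta\rangle|\le\kappa\big(\|N^{1/2}\xi\|\|\eta\|+\|\xi\|\|N^{1/2}\eta\|\big).
\end{equation}
For $k\ge0$ let $P_k$ be the spectral projection of $N$ on $[0,4^k]$, and put $\mu_k=\|BP_k\|$. Let $\eta=P_k\eta$ be a unit vector. Since $n_y$ commutes with $P_k$, we have $\|n_yB\eta\|\le\delta_y+\mu_k\|n_y\eta\|$. Hence
\[
\|N^{1/2}B\eta\|\le\kappa+2^k\mu_k .
\]
Taking $\xi=B\eta$ in \eqref{eq:form} gives $\mu_k^2\le\kappa^2+2^{k+1}\kappa\mu_k$. Thus
\[
\mu_k\le3\cdot2^k\kappa,\qquad\|N^{1/2}BP_k\|\le4^{k+1}\kappa.
\]
Let $Q_0=P_0$ and $Q_k=P_k-P_{k-1}$. For $j>k$ we use the second bound. For $j\le k$ we use $\|Q_jB\|\le\mu_j$, which holds because $B=B^*$. In both cases
\[
\|Q_jBQ_k\|\le8\kappa\,2^{-|j-k|}\,2^k .
\]
By Young's inequality, every vector $\eta$ satisfies
\[
\|B\eta\|\le24\kappa\Big(\sum_k4^k\|Q_k\eta\|^2\Big)^{1/2}\le24\kappa\big(\|\eta\|^2+4\|N^{1/2}\eta\|^2\big)^{1/2}.
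\]
Now let $\eta$ be the GNS vector. Put $s=\sum_y\delta_y\|n_y\|_\varphi$ and choose $w_y=\delta_y/(\delta_y+s\|n_y\|_\varphi)$. Then $\varphi(N)\le1$ and $\kappa^2=4(\sum_y\delta_y^2+s^2)$. As $48\sqrt5<108$, we obtain \eqref{eq:fl1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Let $\tau=\tau^\Phi$ with $\Phi\in\B_F$, and put $W=\Lambda_+\setminus\Lambda_-$.

\emph{Step 1.} We define the mean-field dynamics. The sets $\Lambda_-$, $\Lambda\setminus\Lambda_-$, $\Lambda_+\setminus\Lambda$ and $\Lambda_+^c$ are called \emph{cells}, and their unions are called \emph{regions}. Let $\chi_t$ be the tensor product of the restrictions of $\omega_0\circ\tau^\Phi_t$ to the cells. For a region $V$ put
\[
\Phi^V(Z;t)=E_{V^c}^{\chi_t}\Phi(Z;t)\in\A_{Z\cap V}.
\]
This interaction lies in $\B_F$. Let $\tau_t^V$ be its dynamics, so that $\tau^\Gamma_t=\tau^\Phi_t$. Define automorphisms of $\A_V$ by
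\[
\sigma_t^V=\bigotimes_{\text{cells }U\subset V}\tau_t^U,\qquad\gamma_t^V=\tau_t^V(\sigma_t^V)^{-1}.
\]
For a cell $U$ we have $\gamma_t^U=\id$. We drop the index $t$ when $t=1$.

\emph{Step 2.} Let $V'\subset V$ be regions and $T=V\setminus V'$. Let $A=A^*\in\A_{T^c}$ satisfy $\delta_y(A)\le CF(|x-y|)$ for some $x$ and all $y$. Put $A(t)=\gamma_t^V(\gamma_t^{V'})^{-1}(A)$. We claim that, for every state $\varphi$,
\begin{multline}\label{eq:key}
\|\dot A(t)\|_\varphi\le C\Big(\sum_{y\in T}F(|x-y|)^2\Big)^{1/2}\\
+C\sum_{y\in T}F(|x-y|)\big(\|\gamma_t^V(n_y)\|_\varphi+\|\gamma_t^\Gamma(n_y)\|_{\omega_0}\big).
\end{multline}

The operator $A_t=(\tau_t^{V'})^{-1}(A)$ lies in $\A_{T^c}$, so it is fixed by $\sigma_t^T$. Hence $A(t)=\tau_t^V(A_t)$. Since $\Phi^{V'}=E_T^{\chi_t}\Phi^V$, Lemma~\ref{lem:LR}(ii) gives
\[
\dot A(t)=\tau_t^V(B-E_T^{\chi_t}B),\qquad B=\Li_t^{\Phi^V}(A_t).
\]
For $y\in T$ only terms with $Z\ni y$ contribute to $\delta_y(B)$. By \eqref{eq:comm} and Lemma~\ref{lem:LR}(i), $\delta_y(B)\le CF(|x-y|)$ on $T$. The second part of Lemma~\ref{lem:LR}(i), applied cell by cell, gives the same bound on $T$ for $\hat B=\sigma_t^V(B)$.

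With $\hat\chi=\chi_t\circ(\sigma_t^\Gamma)^{-1}$ we have
\[
\dot A(t)=\gamma_t^V(\hat B-E_T^{\hat\chi}\hat B),\qquad\hat\chi(n_y)=\omega_0(\gamma_t^\Gamma(n_y)).
\]
The second identity holds because $(\sigma_t^\Gamma)^{-1}(n_y)$ is localized in one cell. Now add and subtract $E_T^{\omega_0}\hat B$. Use \eqref{eq:fl1} for the state $\varphi\circ\gamma_t^V$ and \eqref{eq:fl2} for $\hat\chi$. This proves \eqref{eq:key}.

\emph{Step 3.} We show that excitations stay near the boundaries of the cells. Put
\[
h(x)=\Big(\sum_{y\text{ not in the cell of }x}F(|x-y|)^2\Big)^{1/2},\qquad q=Fh .
\]
Then $h\le Cq$ and $Fq\le Cq$. Call a state $\varphi$ \emph{tame} if $\|n_x\|_\varphi\le Cq(x)$ for all $x$.

Let $u_x(t)=\|\gamma_t^V(n_x)\|_\varphi$ and $v_x(t)=\|\gamma_t^\Gamma(n_x)\|_{\omega_0}$. For $x\notin V$ the function $u_x$ is constant. For $x\in V$ apply \eqref{eq:key} with $A=n_x$ and $V'$ the cell of $x$. We get
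\[
u(t)\le u(s)+C\Big|\int_s^t(h+Fu+Fv)\,dt'\Big| .
\]
First take $\varphi=\omega_0$ and $V=\Gamma$. Then $u=v$ and $v(0)=0$, so \eqref{eq:gron} gives $v(t)\le Cq$. In general \eqref{eq:gron} now gives $u(t)\le C(Fu(s)+q)$ for all $s,t$.

Taking $s=0$, we see that for tame $\varphi$ the states $\varphi\circ\gamma_t^V$ are tame, uniformly in $t$. Taking $s=1$ and the state $\varphi\circ(\gamma^V)^{-1}$, we see that this state is tame too.

\emph{Step 4.} Take $c$ from \eqref{eq:geom} with $\Lambda_1=\Lambda_2=\Lambda$. Suppose, in the setting of Step 2, that $\varphi$ is tame and that $T$ is disjoint from $b_x(c|x|)$. Integrating \eqref{eq:key} gives
\begin{equation}\label{eq:e}
\|\gamma^V(\gamma^{V'})^{-1}(A)-A\|_\varphi\le Ce(x),
\end{equation}
where
\[
e(x)=\Big(\sum_{|y-x|>c|x|}F(|x-y|)^2\Big)^{1/2}+\sum_{|y-x|>c|x|}F(|x-y|)q(y).
\]
We show that $e\in\ell^2(\Gamma)$. Put $F_1(r)=F(cr/2)$, which is again summable over $\Gamma$. Note that
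\[
\max(c|x|,|x-z|)\ge\tfrac c2\max(|x|,|z|).
\]
So the square of the first term of $e(x)$ is at most $F_1(|x|)\sum_yF_1(|y|)$, which is summable in $x$. Next, the sum of $F(|x-y|)F(|y-z|)$ over $|y-x|>c|x|$ is bounded both by $CF(c|x|)$ and by $CF(|x-z|)$. The second term of $e(x)$ is therefore at most
\begin{equation}\label{eq:second}
C\sum_zF_1(\max(|x|,|z|))\,h(z).
\end{equation}

Let $h_s=(\sum_{|y|\ge s}F(|y|)^2)^{1/2}$ for integers $s\ge0$. For $s\ge1$, a dyadic decomposition gives $h_s\le C\sum_{2^{k+1}>s}2^kF(2^k)$. Hence
\[
\sum_{s\ge1}h_s\le C\sum_{k\ge0}4^kF(2^k)<\infty .
\]
If the distance from $z$ to the six boundary rays lies in $[s,s+1)$, then $h(z)\le h_s$. For each $s$ there are at most $C(r+1)$ such sites in $b_0(r)$. Thus $\sum_{|z|\le r}h(z)\le C(r+1)$.

Summation by parts now bounds \eqref{eq:second} by $Cg(|x|)$, where $g(s)=\sum_{r=0}^\infty F_1(\max(s,r))$. The function $g$ is non-increasing, and $\sum_sg(s)=\sum_r(2r+1)F_1(r)<\infty$. So $(s+1)g(s)$ is bounded, and $\sum_s(s+1)g(s)^2<\infty$. This proves $e\in\ell^2(\Gamma)$.

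\emph{Step 5.} Put $\Xi=(\tau^W)^{-1}\sigma^W$ and $\theta=\tau\,\Xi\,(\tau^\Lambda\otimes\tau^{\Lambda^c})^{-1}$. Since $\sigma^{W^c}$ commutes with $\gamma^W$,
\[
\theta=\gamma^\Gamma(\gamma^W)^{-1}(\gamma^\Lambda\otimes\gamma^{\Lambda^c})^{-1}.
\]
We show that $\|\theta(n_x)\|_{\omega_0}\le Ce(x)$ whenever \eqref{eq:geom} holds. We take $x\in\Lambda$; the argument for $\Lambda^c$ is symmetric. The states $\varphi_1=\omega_0\circ\gamma^\Gamma(\gamma^W)^{-1}$ and $\varphi_2=\varphi_1\circ(\gamma^\Lambda)^{-1}$ are tame. Recall that $\|n_x\|_{\omega_0}=0$.

If $b_x(c|x|)\subset\Lambda$, put $A=(\gamma^\Lambda)^{-1}(n_x)\in\A_\Lambda$. Then $\delta_y(A)\le CF(|x-y|)$, and
\[
\|\theta(n_x)\|_{\omega_0}=\|A\|_{\varphi_1}\le\|\gamma^W(A)-A\|_{\varphi_1}+\|\gamma^\Gamma(\gamma^\Lambda)^{-1}(n_x)-n_x\|_{\omega_0}.
\]
Apply \eqref{eq:e} with $(V,V')=(W,W\cap\Lambda)$ and with $(\Gamma,\Lambda)$.

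If $b_x(c|x|)\subset W$, then
\[
\|\theta(n_x)\|_{\omega_0}=\|n_x\|_{\varphi_2}\le\|\gamma^\Lambda(n_x)-n_x\|_{\varphi_2}+\|\gamma^\Gamma(\gamma^W)^{-1}(n_x)-n_x\|_{\omega_0}.
\]
Apply \eqref{eq:e} with $(V,V')=(\Lambda,W\cap\Lambda)$ and with $(\Gamma,W)$.

We conclude that $\sum_x\omega_0(\theta(n_x))<\infty$. For large $r$, the projection $\prod_{|x|>r}p_x$ is therefore non-zero in the GNS representation of $\omega_0\circ\theta$. Its range is invariant under $\A_{b_0(r)}$, so it contains a unit vector fixed by all $p_x$. This vector induces $\omega_0$. Hence $\omega_0\circ\theta\circ\Ad(u)=\omega_0$ for a unitary $u\in\A$. The automorphism $\alpha=\Xi\,(\tau^\Lambda\otimes\tau^{\Lambda^c})^{-1}\Ad(u)$ has the required form.
\end{proof}

\subsection{Factorization on gapped ground states}
Let $\rho_s$ be the dynamics of a time-independent, uniformly bounded, finite range interaction. A \emph{gapped ground state} is a pure $\rho$-invariant state $\omega$ whose GNS Hamiltonian $H_\omega$ has kernel $\mathbb C\Omega$ and spectrum in $\{0\}\cup[g,\infty)$ for some $g>0$. Here $\Omega$ is the GNS vector.

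\begin{theorem}\label{thm:gap}
Let $\omega$ be a gapped ground state, let $F(r)=(1+r)^{-p}$ with $p>2$, and let $\Phi\in\B_F$ be few-body. There are a kernel $K$ satisfying \eqref{eq:far}, an interaction $\Psi\in\B_K$ and a unitary $u\in\A$ such that
\[
\omega\circ\tau^\Phi=\omega\circ\Ad(u)\circ\tau^\Psi .
\]
\end{theorem}

We will expand $\Phi$ in Wick products for the state $\omega_t=\omega\circ\tau_t^\Phi$ and discard those of large diameter. To bound the error we need summable cumulants.

Let $z_j$ be commuting formal variables with $z_j^2=0$, and write $z_I=\prod_{j\in I}z_j$. The cumulants and Wick products of operators $A_0,\dots,A_n$ in a state $\varphi$ are defined, using the ordered product $X=\prod_j(1+z_jA_j)$, by
\begin{equation}\label{eq:gen}
\log\varphi(X)=\sum_{I\ne\emptyset}z_I\,\kappa_\varphi(A_j:j\in I),\qquad\frac X{\varphi(X)}=\sum_Iz_I\,\wick{\textstyle\prod_{j\in I}A_j}.
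\end{equation}
At each site choose a Hilbert--Schmidt orthonormal basis of the traceless self-adjoint matrices, and let $(S_a)$ be the union of these bases. We write $a\in Z$ if the site of $S_a$ lies in $Z$.

\begin{lemma}\label{lem:cum}
In the setting of Theorem~\ref{thm:gap}, for every $n$,
\[
\sup_{t,a_0}\sum_{a_1,\dots,a_n}|\kappa_{\omega_t}(S_{a_0},\dots,S_{a_n})|<\infty .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $D_aB=[S_a,B]$, and define
\[
|B|_0=\|B\|,\qquad|B|_{n+1}=|B|_n+\sum_a|D_aB|_n .
\]
These norms are submultiplicative by the Leibniz rule, and lower semicontinuous on $\A$. Let $\mathcal S$ be the algebra on which they are all finite. Constants may now depend on $n$.

For $G\in\A_Z$ we have $|G|_n\le C|Z|^n\|G\|$. We repeat the telescoping that gave \eqref{eq:comm}, using $B-\Pi_zB=\int[B,U]U^*dU$ and submultiplicativity. This gives
\begin{equation}\label{eq:commn}
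|[G,B]|_n\le C|Z|^{3n}\|G\|\sum_{a\in Z}|D_aB|_n .
\end{equation}
Let $\Li_0$ be the generator of $\rho$. We claim that, for $B\in\mathcal S$,
\begin{equation}\label{eq:smooth}
\begin{gathered}
|(\tau_t^\Phi)^{\pm1}B|_n\le C|B|_n,\qquad|\rho_sB|_n\le C(1+|s|)^C|B|_n,\\
|\Li_0B|_n\le C|B|_{n+1}.
\end{gathered}
\end{equation}
The local approximations $\prod_{|z|>r}\Pi_zB$ do not increase $\delta(B)$. By \eqref{eq:comm} and dominated convergence, $B$ therefore lies in the domain of the closed operator $\Li_0$, and $\Li_0B$ is the usual sum of commutators. So \eqref{eq:commn} gives the third bound. The other two are clear for $n=0$, and we proceed by induction.

For the first, let $\dot B=-i[H,B]$ in finite volume. Then $D_aB$ solves the same equation with the source $-i[[S_a,H],B]$. As $\Phi$ is few-body, \eqref{eq:commn} gives $\sum_a|[[S_a,H],B]|_n\le C|B|_{n+1}$. Variation of constants and the bound for $n$ yield
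\[
|B(t)|_{n+1}\le C|B(s)|_{n+1}+C\Big|\int_s^t|B(t')|_{n+1}\,dt'\Big|.
\]
Gr\"onwall's lemma and lower semicontinuity give the bound for $n+1$.

For the second, the Lieb--Robinson bound for finite range interactions gives $\rho_{-s}(S_a)=\sum_{m\ge0}G_{a,m}$. Here $G_{a,m}$ is supported within distance $m$ of the site of $a$, and $\|G_{a,m}\|\le C\min(1,e^{v|s|-m})$ for a constant $v$. By \eqref{eq:commn},
\[
\sum_a|[\rho_{-s}S_a,B]|_n\le C(1+|s|)^C|B|_{n+1}.
\]
Since $D_a\rho_sB=\rho_s[\rho_{-s}S_a,B]$, the bound for $n$ implies the one for $n+1$.

\emph{Step 2.} We turn covariances into commutators with a spectral filter, in the spirit of~\cite{HK}. Let $\phi$ be a smooth real function that vanishes on $(-\infty,g/2]$ and equals one on $[g,\infty)$. Define $w$ by $\int w(s)e^{isE}ds=-\phi(E)/E^2$. The right side and all its derivatives are integrable, so $w$ is bounded and decays faster than any power. Put
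\[
JA=\int w(s)\,\rho_s(\Li_0^2A)\,ds .
\]
By \eqref{eq:smooth}, $J$ preserves $\mathcal S$. In the GNS representation,
\[
(JA)\Omega=\phi(H_\omega)A\Omega=(A-\omega(A))\Omega,\qquad(JA)^*\Omega=\phi(-H_\omega)A^*\Omega=0.
\]
Therefore $\omega(YA)=\omega(Y)\omega(A)+\omega([Y,JA])$ for all $Y\in\A$.

Take $Y=\prod_{j<n}(1+z_jA_j)$. The coefficient of $z_n$ in $\log\omega(X)$ is
\[
\frac{\omega(YA_n)}{\omega(Y)}=\omega(A_n)+\frac{\omega([Y,JA_n])}{\omega(Y)}.
\]
The last term is the derivative of $\log\omega(Y)$ when each $A_j$ is varied in the direction $[A_j,JA_n]$. Hence, for $n\ge1$,
\begin{equation}\label{eq:rec}
\kappa_\omega(A_0,\dots,A_n)=\sum_{j<n}\kappa_\omega(A_0,\dots,[A_j,JA_n],\dots,A_{n-1}).
\end{equation}

\emph{Step 3.} Call a family $(A_i)$ in $\mathcal S$ \emph{extensive} if for each $n$ there are $C,n'$ such that
\[
\sum_i|[A_i,B]|_n\le C|B|_{n'}\qquad(B\in\mathcal S).
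\]
The family $(S_a)$ is extensive. By \eqref{eq:smooth} so is $(\tau_t^\Phi S_a)$, uniformly in $t$.

The identities $[\Li_0A,B]=\Li_0[A,B]-[A,\Li_0B]$ and $[\rho_sA,B]=\rho_s[A,\rho_{-s}B]$, together with \eqref{eq:smooth}, show that $J$ preserves extensivity. By the Jacobi identity, the commutators $([A_i,A_j'])_{i,j}$ of two extensive families form an extensive family.

Induction on $n$ using \eqref{eq:rec} now shows that, for any $n$ extensive families and some $n'$,
\[
\sum_{i_1,\dots,i_n}|\kappa_\omega(B,A^1_{i_1},\dots,A^n_{i_n})|\le C|B|_{n'} .
\]
Take all families equal to $(\tau_t^\Phi S_a)$ and $B=\tau_t^\Phi S_{a_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k$ bound the number of sites in a term of $\Phi$. Let $\mathbf a$ run over the non-empty sets of at most $k$ indices at distinct sites. Denote by $S_{\mathbf a}(t)$ the Wick product of the corresponding $S_a$ in the state $\omega_t$. These operators are self-adjoint, uniformly bounded, and supported on the set $\supp\mathbf a$ of those sites.

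\emph{Step 1.} By \eqref{eq:gen}, the generating function of $\omega_t(S_{\mathbf a}(t)S_{\mathbf a'}(t))$ is $\omega_t(XX')/(\omega_t(X)\omega_t(X'))$. This is the exponential of the sum of the cumulants that involve both groups of variables. So the expectation is a sum of products of cumulants, each of which contains an index from $\mathbf a$ and an index from $\mathbf a'$.

By Lemma~\ref{lem:cum}, this Hermitian matrix has uniformly bounded absolute row sums. For finitely supported coefficients it follows that
\begin{equation}\label{eq:bessel}
\Big\|\sum_{\mathbf a}\lambda_{\mathbf a}S_{\mathbf a}(t)\Big\|_{\omega_t}^2\le C\sum_{\mathbf a}|\lambda_{\mathbf a}|^2 .
\end{equation}
For classical random fields this argument is due to~\cite{LMN}.

\emph{Step 2.} Expand $\Phi(Z;t)$ in products of the $S_a$, and these in Wick products by \eqref{eq:gen}. The coefficients are real and bounded by $C\|\Phi(Z;t)\|$. Dropping constants and collecting terms does not change $\Li_t^\Phi$. So we may assume that $\Phi$ consists of terms $\lambda_{\mathbf a}(t)S_{\mathbf a}(t)$ with
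\[
\sum_{\supp\mathbf a\ni x,y}|\lambda_{\mathbf a}(t)|\le CF(|x-y|).
\]
Since $p>2$, we can fix $\eta\in(0,1)$ with $2p>2+2/\eta$. For $R\ge1$, call $\mathbf a$ \emph{long} if its support contains sites $x,y$ with $|x-y|>R+|x|^\eta$. Then
\[
\sum_{\mathbf a\text{ long}}|\lambda_{\mathbf a}(t)|^2\le C\sum_{|x-y|>R+|x|^\eta}F(|x-y|)^2\le C\sum_{|z|>R}|z|^{2/\eta-2p},
\]
which tends to zero as $R\to\infty$. Let $V_m(t)$ be the sum of the long terms supported in $b_0(m)$. By \eqref{eq:bessel} we can fix $R$ such that $\|V_m(t)\|_{\omega_t}\le1/2$ for all $m$ and $t$.

Removing $V_m$ from $\Phi$ gives the dynamics $\Ad(u_m(t))\circ\tau_t^\Phi$, where
\[
\dot u_m=-iu_m\,\tau_t^\Phi(V_m(t)),\qquad u_m(0)=1 .
\]
Hence $\|u_m(1)^*\Omega-\Omega\|=\|u_m(1)\Omega-\Omega\|\le1/2$. Let $\Psi$ consist of the terms that are not long. By Lemma~\ref{lem:LR}, $\Ad(u_m(1))\circ\tau^\Phi$ converges strongly to $\tau^\Psi$. Therefore $\|\omega\circ\tau^\Psi-\omega\circ\tau^\Phi\|\le1$, which gives the unitary $u$.

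\emph{Step 3.} Join $x$ and $y$ if $|x-y|\le R+\min(|x|,|y|)^\eta$, and let $d$ be the graph distance. By the triangle inequality, $K(x,y)=F(|x-y|)e^{-d(x,y)}$ is a kernel. Any two sites in a term of $\Psi$ are joined, so $\Psi\in\B_K$. If $c<1$ and $|x-y|\ge c|x|$, then
\[
d(x,y)\ge\frac{c|x|}{R+(2|x|)^\eta}.
\]
As $\eta<1$, condition \eqref{eq:far} follows.
\end{proof}

\section{Long-range entanglement}\label{sec:lre}
Our main result says that a state with a non-trivial sector cannot be reached from a product state by any quasi-local automorphism, even after stacking with another system.

\begin{theorem}\label{thm:main}
Let $\omega_0$ be a pure product state, let $F$ be any $F$-function, and let $\Phi\in\B_F$. Then $\omega_0\circ\tau^\Phi$ has trivial sector theory. The same holds for every pure state $\omega$ such that $\omega\otimes\omega'$ has this form on a stacked system, for some pure state $\omega'$.
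\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:prod} and Proposition~\ref{prop:NO}(i). For the second we use the stacking argument of~\cite{BGNW}. If $\pi$ is a sector of $\omega$, then $\pi\otimes\pi_{\omega'}$ is a sector of $\omega\otimes\omega'$. It is therefore quasi-equivalent to $\pi_\omega\otimes\pi_{\omega'}$. Now restrict to the first layer.
\end{proof}

\begin{remark}
This also excludes the approximately localized sectors of~\cite{CNN}, as was anticipated in~\cite[Sec.~4]{NO}. Let $\zeta$ be a unital endomorphism that is almost localized in $\Lambda$, and put $Y=\Lambda_\varepsilon^c$. Then the norm of $\zeta-\id$ on $\A_{Y\setminus b_0(r)}$ tends to zero as $r\to\infty$.

The central support $z\in\A_Y^{**}$ of $\pi_\omega|_{\A_Y}$ lies in each $\A_{Y\setminus b_0(r)}^{**}$, since $\A_{Y\cap b_0(r)}$ is a matrix algebra. So every vector state of $\pi_\omega\circ\zeta$ takes the value one on $z$. As $\R(Y)$ is a factor, $\pi_\omega\circ\zeta$ and $\pi_\omega$ are quasi-equivalent on $\A_Y$. If $\zeta$ is transportable, $\pi_\omega\circ\zeta$ is thus a sector in our sense.
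\end{remark}

For other reference states we obtain invariance of the sectors.

\begin{theorem}\label{thm:inv}
Let $\omega$ be a pure state and $\Phi\in\B_F$. Assume either that \eqref{eq:moment} holds, or that $\omega$ is a gapped ground state, $\Phi$ is few-body and $F(r)=(1+r)^{-p}$ with $p>2$. Then $\omega\circ\tau^\Phi=\omega\circ\alpha$, where $\alpha$ and $\alpha^{-1}$ are quasi-factorizable. The map $\pi\mapsto\pi\circ\alpha$ is a bijection from the sectors of $\omega$ to those of $\omega\circ\tau^\Phi$, and it preserves intertwiners. In particular, if $\omega$ is split for a cone, then $\omega\circ\tau^\Phi$ has trivial sector theory.
\end{theorem}

\begin{proof}
Take $\alpha=\tau^\Phi$ in the first case, and $\alpha=\Ad(u)\circ\tau^\Psi$ from Theorem~\ref{thm:gap} in the second. Apply Theorem~\ref{thm:alg} to the interaction and to its time reversal, and then use Proposition~\ref{prop:NO}.
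\end{proof}

We turn to optimality. The next lemma produces sectors from bits that can be read in every direction.

\begin{lemma}\label{lem:ring}
Let $R_m$, $m\ge2$, be disjoint finite sets. Let $\omega$ be the tensor product of vector states $\xi_m$ on these sets and a pure product state elsewhere. Let $T_{m,j}\in\A_{R_m}$, $0\le j<m$, be self-adjoint unitaries with
\[
\langle\xi_m,T_{m,0}\xi_m\rangle=0,\qquad\|T_{m,j}\xi_m-T_{m,0}\xi_m\|\le2^{-m}.
\]
Suppose that each cone contains the support of some $T_{m,j}$ for all large $m$. Then $\omega$ has uncountably many inequivalent irreducible sectors, and it is not split for any inclusion of cones.
\end{lemma}

\begin{proof}
Recall that product vectors $\bigotimes\eta_m$ and $\bigotimes\eta_m'$ give equivalent representations exactly when $\sum_m(1-|\langle\eta_m,\eta_m'\rangle|)<\infty$. For a set $I$ of indices put $\zeta_I=\bigotimes_{m\in I}\Ad(T_{m,0})$. The irreducible representations $\pi_\omega\circ\zeta_I$ are inequivalent for sets with infinite symmetric difference.

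Given a cone $\Lambda$, replace $T_{m,0}$ by some $T_{m,j}\in\A_\Lambda$ for large $m$, and by $1$ for the other $m$. This does not change the equivalence class, and the new representation equals $\pi_\omega$ on $\A_{\Lambda^c}$. So each $\pi_\omega\circ\zeta_I$ is a sector.

Given cones $\Lambda_1\subset\Lambda_2$, choose $A_m\in\A_{\Lambda_1}$ and $B_m\in\A_{\Lambda_2^c}$ among the $T_{m,j}$. Then $\omega(A_mB_m)\to1$. Also $\omega(A_m)\to0$, so $\pi_\omega(A_m)\to0$ weakly by the product structure. An intermediate Type I factor would place $A_m$ and $B_m$ on different tensor factors of the Hilbert space. Then $\pi_\omega(A_mB_m)\to0$ weakly, a contradiction.
\end{proof}

In the examples every site is a qubit, with Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$.

\begin{theorem}\label{thm:sharp}
For an $F$-function $F$ the following are equivalent.

(i) $\sum_x|x|^2F(|x|)<\infty$.

(ii) On every spin system, $\tau^\Phi$ is quasi-factorizable for all $\Phi\in\B_F$.

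(iii) On every spin system, $\omega\circ\tau^\Phi$ has trivial sector theory for all $\Phi\in\B_F$ and all pure states $\omega$ that are split for a cone.

If (i) fails, then for every cone $\Lambda$ there are a pure state $\omega=\omega_\Lambda\otimes\omega_{\Lambda^c}$ and an Ising interaction $\Phi\in\B_F$ such that $\omega\circ\tau^\Phi$ satisfies the hypotheses of Lemma~\ref{lem:ring}. There is also such a pair for which $\omega\circ\tau^\Phi$ carries the four anyon sectors of the toric code.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:alg} and Proposition~\ref{prop:NO} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume that (i) fails, so that $\sum_k16^kF(2^{k+2})=\infty$. We use controlled phase gates between blocks in GHZ states, as in the protocol of~\cite{Tran21}, but spread each block over many scales.

\emph{Step 1.} Let $G$ be a countably infinite, locally finite graph without isolated vertices. Assign a direction $\vartheta_v\in S^1$ to each vertex. Choose open arcs $I_v$ whose closures avoid the two boundary directions of $\Lambda$, such that $\sup_{\vartheta\in I_v}|\vartheta-\vartheta_v|\to0$ along an enumeration of the vertices.

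We treat the edges $vw$ one at a time. In the annulus $2^k\le|x|<2^{k+1}$, let $X_k$ be the even sites with direction in $I_v$, and let $Y_k$ be the odd sites with direction in $I_w$. For large $k$,
\[
\sum_{x\in X_k,\,y\in Y_k}F(|x-y|)\ge c_{vw}16^kF(2^{k+2}),\qquad c_{vw}>0.
\]
So there are finitely many unused values of $k$, as large as we like, for which these sums add up to at least $\pi$. Assign the corresponding $X_k$ to $v$ and $Y_k$ to $w$.

Let $\Sigma_v$ be the set of all sites assigned to $v$. These blocks are finite and disjoint. If the values of $k$ are large enough, each block lies in $\Lambda$ or in $\Lambda^c$.

Let $\omega$ be given by $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ on each block and by $|0\rangle$ elsewhere. For each edge $vw$ choose couplings $0\le J_{xy}\le F(|x-y|)$ on $\Sigma_v\times\Sigma_w$ with sum $\pi$. Put $\Phi(\{x,y\})=J_{xy}n_xn_y$, where $n_x=|1\rangle\langle1|$.

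Regard the span of $|0\cdots0\rangle$ and $|1\cdots1\rangle$ in $\Sigma_v$ as a qubit. Its Pauli operators are $\bar{\mathsf X}_v=\prod_{x\in\Sigma_v}\mathsf X_x$ and $\bar{\mathsf Z}_v=\mathsf Z_x$ for one $x\in\Sigma_v$. On these qubits $\tau^\Phi$ applies a controlled-$\mathsf Z$ gate along each edge. So $\omega\circ\tau^\Phi$ is the graph state of $G$, with stabilizers $\bar{\mathsf X}_v\prod_{w\sim v}\bar{\mathsf Z}_w$, tensored with a pure state of the remaining degrees of freedom.

\emph{Step 2.} Let $G$ be a disjoint union of stars. The $m$-th star has vertices $(m,j)$ for $0\le j<m$, centre $(m,0)$, and directions $e^{2\pi ij/m}$. Put $T_{m,0}=\bar{\mathsf Z}_{(m,0)}$, and $T_{m,j}=\bar{\mathsf X}_{(m,j)}$ for $j>0$. The hypotheses of Lemma~\ref{lem:ring} hold, with $T_{m,j}\xi_m=T_{m,0}\xi_m$. Hence (iii) fails.

\emph{Step 3.} We write the toric code as a graph state by the usual spanning tree construction (cf.~\cite{BR}). Take a spiral path through all vertices of the square lattice. The vertices of $G$ are the lattice edges, with the directions of their midpoints. Each edge $f$ off the path closes a finite cycle with the path. We join $f$ in $G$ to the path edges on that cycle.

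A path edge $e$ and its neighbours in $G$ are then exactly the edges leaving the finite initial segment that $e$ cuts off. Thus $G$ is locally finite. In the toric code ground state,
\[
\mathsf X_e\prod_{f\sim e}\mathsf X_f=1,\qquad\mathsf Z_f\prod_{e\sim f}\mathsf Z_e=1,
\]
since these are finite products of star and plaquette operators. Hadamard gates on the edges $f$ turn them into the stabilizers of the graph state. So, up to these gates, $\omega\circ\tau^\Phi$ is the toric code with qubit $v$ stored in $\Sigma_v$.

The four sectors of the toric code are given by conjugation with Pauli matrices along half-infinite strings. The strings can be moved into any cone without changing the equivalence class~\cite{Naa}. If they lie in $\Lambda'\Subset\Lambda''$, then all but finitely many of the corresponding blocks lie in $\Lambda''$. Hence they give four inequivalent sectors of $\omega\circ\tau^\Phi$.
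\end{proof}

Theorem~\ref{thm:main} covers all powers $p>2$. It fails at $p=2$, even when the dynamics exists.

\begin{prop}\label{prop:two}
There are a pure product state $\omega_0$ and a pair interaction with $\|\Phi(\{x,y\};t)\|\le C|x-y|^{-2}$, acting within disjoint finite sets, such that $\omega_0\circ\tau^\Phi$ has uncountably many inequivalent irreducible sectors.
\end{prop}

\begin{proof}
Start with $\mathsf X_x=1$ at every site. We construct the data of Lemma~\ref{lem:ring}, one $m$ at a time. Let $r$ be large and let $\ell\in[r/(2m),r/m]$ be an odd integer. For $0\le j<m$ let $Q_j$ be the square of $\ell^2$ sites centred at a site nearest to $2re^{2\pi ij/m}$. The squares are disjoint and lie in the annulus $r\le|x|\le3r$. We choose $r$ so that this annulus is disjoint from the earlier ones. Put $M_j=\sum_{x\in Q_j}\mathsf Y_x$ and $T_{m,j}=\operatorname{sgn}M_j$.

We first amplify the fluctuations of $M_0$ by spin squeezing~\cite{KU}. Apply $U=\exp(-i\sum_{\{x,y\}\subset Q_0}J_{xy}\mathsf Z_x\mathsf Z_y)$, where $J_{xy}=\frac14|x-y|^{-2}$ for $0<|x-y|\le L$ and $J_{xy}=0$ otherwise.

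Identify vectors with functions of independent uniform signs $z_x$, so that the initial vector is $1$. Then $U^*\mathsf Y_xU1=-iz_xe^{2iz_xh_x}$ with $h_x=\sum_yJ_{xy}z_y$. The real part of this function is $\sin2h_x$. Projecting onto the functions $z_y$ gives, for $\ell\ge4L$,
\[
\|M_0U1\|^2\ge\sum_y\Big(\sum_x\sin(2J_{xy})\prod_{y'\ne y}\cos(2J_{xy'})\Big)^2\ge c\,\ell^2(\log L)^2,
\]
with an absolute constant $c>0$.

In the state $U1$ the $\mathsf Y_x$ are bounded, $2L$-dependent random variables. The law of $M_0$ is symmetric, because $\prod_x\mathsf X_x$ fixes the state. Its variance is at most $CL^2\ell^2$. Given $a>1$, the central limit theorem for such variables~\cite{Jan} lets us choose $L$, and then $r$, so that
\[
a\ell\le|M_0|\le\ell^{3/2}\quad\text{with probability at least }1-1/a .
\]

Next apply $\exp(-ir^{-2}M_0\sum_{j>0}\sum_{y\in Q_j}\mathsf Z_y)$, and let $\xi_m$ be the resulting vector. Both stages have pair couplings of the required size, and the second does not change the law of $M_0$.

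Given $M_0$, the variable $M_j$ with $j>0$ has mean $\ell^2\sin(2M_0/r^2)$ and variance at most $\ell^2$. On the event above, this mean has the sign of $M_0$ and modulus at least $a\ell/(4m^2)$. Chebyshev's inequality gives
\[
\|T_{m,j}\xi_m-T_{m,0}\xi_m\|^2\le4(1/a+16m^4/a^2).
\]
For large $a$ this is at most $4^{-m}$. By symmetry $\langle\xi_m,T_{m,0}\xi_m\rangle=0$, so Lemma~\ref{lem:ring} applies.
\end{proof}

One case is not settled here. When \eqref{eq:moment} fails, our result for general gapped ground states assumes a few-body interaction and a power law. We do not know whether it holds for every $F$-function and every $\Phi\in\B_F$, as the result for product states does.

\section{Approximate split property for cone algebras}\label{sec:split}
The same thresholds govern the second stability result of~\cite{NO}, which was proved there for finite range interactions.

\begin{theorem}
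Let $F$ be an $F$-function.

(i) For every pure product state $\omega_0$ and every $\Phi\in\B_F$, the state $\omega_0\circ\tau^\Phi$ has the approximate split property and satisfies approximate Haag duality.

(ii) Under either hypothesis of Theorem~\ref{thm:inv}, each of these two properties passes from $\omega$ to $\omega\circ\tau^\Phi$.

(iii) If \eqref{eq:moment} fails, there are $\Phi\in\B_F$ and a pure state $\omega$ with the approximate split property such that $\omega\circ\tau^\Phi$ is not split for any inclusion of cones.
\end{theorem}

\begin{proof}
(i) Apply Theorem~\ref{thm:prod} and Proposition~\ref{prop:NO}(i) to $\Lambda\Subset\Lambda_{\varepsilon/2}\Subset\Lambda_\varepsilon$.

(ii) Neither property is affected by inner automorphisms. By Theorem~\ref{thm:gap} we may therefore assume that $\Phi\in\B_K$ with $K$ satisfying \eqref{eq:far}. We now follow~\cite[Prop.~2.2]{NO}. Apply Theorem~\ref{thm:alg} to $(\tau^\Phi)^{-1}$ and the cones $\Lambda\Subset\Lambda_{\varepsilon/3}\subset\Lambda_{2\varepsilon/3}\Subset\Lambda_\varepsilon$. Up to an inner automorphism, $\tau^\Phi$ equals $\tau'=\beta^{-1}\Xi^{-1}$, and
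\[
\tau'(\A_\Lambda)\subset\A_{\Lambda_{\varepsilon/3}},\qquad
\tau'(\A_{\Lambda^c})\supset\A_{\Lambda_{\varepsilon/3}^c},\qquad
\tau'(\A_{\Lambda_\varepsilon})\supset\A_{\Lambda_{2\varepsilon/3}}.
\]
So either property for $\omega$ and $\Lambda_{\varepsilon/3}\subset\Lambda_{2\varepsilon/3}$ implies the same property for $\omega\circ\tau'$ and $\Lambda\subset\Lambda_\varepsilon$.

(iii) Take the pair from Step 2 of the proof of Theorem~\ref{thm:sharp}. By Lemma~\ref{lem:ring}, $\omega\circ\tau^\Phi$ is not split for any inclusion of cones. Now let $\Lambda$ be any cone. The angular sizes of the blocks tend to zero, so only finitely many blocks meet both $\Lambda$ and $\Lambda_\varepsilon^c$. Let $Y$ be the union of $\Lambda$ and the blocks contained in $\Lambda_\varepsilon$. Only finitely many blocks meet both $Y$ and $Y^c$. Hence $\pi_\omega(\A_Y)''$ is a Type I factor between $\R(\Lambda)$ and $\R(\Lambda_\varepsilon)$.
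\end{proof}

\end{document}
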